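# A short proof of Dugardein's theorem on periodic points of infra-nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugardein proved that infra-nilmanifolds are essentially reducible to the GCD and essentially toral. He deduced that $NF_n(f)=N(f^n)$ for all $n$ exactly when $f$ is semi-hyperbolic or all $N(f^n)$ vanish. We prove these results using only the existence of affine representatives, Sard's theorem and textbook properties of fixed point classes. No Nielsen theory of nilmanifolds is assumed. The proof identifies $NF_n(f)$ with the size of an explicit set of periodic points, which also leads to a closed formula for $NF_n(f)$ for every map.

## 1. The theorem and its history

Let $G$ be a connected, simply connected nilpotent Lie group, so that $\exp:\mathfrak g\to G$ is a diffeomorphism. A map $h:G\to G$ is *affine* if $h(y)=aL(y)$, where $a\in G$ and $L$ is a Lie group endomorphism, called the *linear part* of $h$. We also write $L$ for its differential on $\mathfrak g$. Thus
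$$h(yz)=h(y)L(z),\qquad L(\exp v)=\exp(Lv),\tag{1}$$
and linear parts multiply under composition.

An *infra-nilmanifold* is a closed manifold $M=\Gamma\backslash G$, where $\Gamma\subset G\rtimes\operatorname{Aut}(G)$ is torsion-free, $\Gamma\cap G$ is a uniform lattice in $G$, and the linear parts of the elements of $\Gamma$ form a finite group $F$. Let $p:G\to M$ be the universal covering.

By a theorem of K. B. Lee [L], every continuous map $f:M\to M$ is homotopic to a map $g$ that has an affine lift $\tilde g(y)=dD(y)$. Fix such a $g$. One calls $f$ *semi-hyperbolic* if no eigenvalue of $D$ is a root of unity. Put
$$E_n=\{x\in\operatorname{Fix}(g^n):\det(I-d_xg^n)\ne0\},\qquad U_n=\bigcup_{k\mid n}E_k .$$
The Nielsen-theoretic terms in the following theorem are recalled in Section 2.

**Theorem 1.** *Let $f$ be any self-map of an infra-nilmanifold.*

**(a)** *$f$ is essentially reducible, essentially reducible to the GCD, and essentially toral.*

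**(b)** *$N(f^n)=|E_n|$ and $NF_n(f)=|U_n|$ for all $n$.*

**(c)** *$NF_n(f)=N(f^n)$ for all $n$ if and only if $f$ is semi-hyperbolic or $N(f^n)=0$ for all $n$.*

**(d)** *If $f$ is semi-hyperbolic, then $|\operatorname{Fix}(g^n)|=N(f^n)$ for all $n$. The converse holds if some $N(f^k)$ is nonzero.*

### Previous work

Heath and Keppelmann [HK] proved (a) for nilmanifolds and solvmanifolds. Lee and Zhao [LZ] proved essential reducibility for infra-nilmanifolds. Fel'shtyn and Lee [FL, §9] showed that the essential classes of an affine map are its isolated fixed points, which gives the first equality in (b).

The remaining assertions of (a), together with (c) and (d), are the main results of Dugardein [D, Theorems 4.2, 4.3, 4.6, 6.2 and Corollary 6.5]. The second equality in (b) is a geometric form of [D, Proposition 4.5] for these manifolds.

I know of no other proof of Dugardein's results. Besides Lee's theorem, his proof uses:

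- the results of [HK], [LZ] and [FL] just mentioned;
- the theorem of Anosov and Fadell–Husseini on nilmanifolds [A, FH];
- two theorems of Dekimpe and Penninckx on Reidemeister numbers [DP];
- a matrix lemma of Dekimpe, De Rock and Malfait [DDM];
- the fully invariant lattice of [LL1];
- the structure lemmas for $NF_n$ in [JM, §5.1].

### What is new

The contribution is the proof in Sections 3 and 4, which assumes none of the results in this list. Three short arguments replace them.

1. Sard's theorem shows that a degenerate class has index zero. No fibration or induction on the nilpotency class is needed.
2. If an iterate $u^m$ has exactly one fixed point, then $u$ fixes that point. This gives all of (a) at once, including the Lee–Zhao theorem and the nilmanifold case.
3. Finite orbits of vectors detect eigenvalues that are roots of unity, and finite holonomy does not affect the finiteness of an orbit.

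Section 5, which is not needed for Theorem 1, gives a closed formula for $NF_n(f)$. The possibility that no general formula exists was raised at the end of [D, §5].

## 2. Definitions and standard facts

The material here applies to any self-map $f$ of a closed connected smooth manifold with deck group $\Gamma$; see [J, JM].

A *class at level $n$* is a $\Gamma$-conjugacy class $[h]$ of lifts $h$ of $f^n$ to the universal cover. Its *index* is the fixed point index of $f^n$ at the possibly empty set $p(\operatorname{Fix}h)$. The class is *essential* if its index is nonzero. The number of essential classes at level $n$ is finite and is denoted $N(f^n)$. Each $x\in\operatorname{Fix}(f^n)$ lies in exactly one class $[x]_n$, which consists of the lifts of $f^n$ that fix some point above $x$.

For $k\mid n$, a class $[u]$ at level $k$ *boosts* to the class $[u^{n/k}]$ at level $n$, and the latter *reduces* to $[u]$. In particular $[x]_k$ boosts to $[x]_n$. The *depth* of a class is the least level to which it reduces.

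The map $f$ permutes the classes at each level. This permutation preserves indices, commutes with boosting, and sends $[x]_n$ to $[f(x)]_n$. The *length* of a class is the size of its orbit. Essentiality, depth and boosting also make sense for orbits.

A *preceding system* for $n$ is a set of orbits, at levels dividing $n$, such that every essential orbit at a level dividing $n$ is a boost of one of its members. The number $NF_n(f)$ is the least possible sum of the depths of the members of a preceding system.

The map $f$ is *essentially reducible* if essential classes reduce only to essential classes. Such a map is:

- *essentially reducible to the GCD* if an essential class that reduces to levels $k$ and $l$ also reduces to level $\gcd(k,l)$;
- *essentially toral* if every essential class has equal length and depth, and reduces to at most one class at each level.

We use three textbook facts.

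- Lifting a homotopy identifies the classes of its two ends and preserves all the structure above.
- Every self-map is homotopic to one with finitely many fixed points.
- The index is local and additive. At a fixed point $x$ of a smooth map $q$ with $\det(I-d_xq)\neq0$, it is the sign of this determinant.

We may therefore replace $f$ by $g$. The lifts of $g^n$ are the affine maps $\gamma\tilde g^n$ with $\gamma\in\Gamma$, and their linear parts lie in $FD^n$.

## 3. Two lemmas

The statement of the first lemma is known [FL, §9]. Our proof adapts the classical removal of fixed points on a torus by a translation (compare [BBPT]). The comparison with a finite cover is also a standard device; see [KLL, LL1].

**Lemma 2.** *Let $h$ be a lift of $g^n$ with linear part $L$, and suppose that $h(y_0)=y_0$. Then the derivative of $g^n$ at $p(y_0)$ is conjugate to $L$. Moreover:*

*(i) if $1$ is not an eigenvalue of $L$, then $\operatorname{Fix}h=\{y_0\}$ and $[h]$ has index $\pm1$;*

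*(ii) if $1$ is an eigenvalue of $L$, then $[h]$ has index $0$.*

*Proof.* By (1),
$$h(y_0\exp v)=y_0\exp(Lv).$$
So in the global chart $v\mapsto y_0\exp v$, the map $h$ is the linear map $L$. This proves the first assertion and (i).

For (ii), choose $v\neq0$ in $\mathfrak g$ with $Lv=v$. Then $h$ fixes every point $y_t=y_0\exp(tv)$.

*Step 1: a right translation removes all fixed points of $h$.* Define $\theta:G\to G$ by $\theta(y)=h(y)^{-1}y$. For every $z\in G$, the value
$$\theta(y_tz)=\bigl(y_tL(z)\bigr)^{-1}y_tz=L(z)^{-1}z$$
is independent of $t$. The curve $t\mapsto y_tz$ has nonzero velocity at the arbitrary point $y_0z$. Hence every point of $G$ is critical for $\theta$. By Sard's theorem there is some $c\notin\theta(G)$. This says that $y\mapsto h(y)c$ has no fixed point.

*Step 2: the translation gives a homotopy on a finite cover.* Let $\Lambda$ be the intersection of the kernels of all homomorphisms $\Gamma\to F$. There are finitely many of these, since $\Gamma=\pi_1(M)$ is finitely generated. So $\Lambda$ is normal of finite index, and by its definition every endomorphism of $\Gamma$ maps it into itself. One of the homomorphisms is the linear part, so $\Lambda$ consists of left translations. Put $M'=\Lambda\backslash G$.

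Define the endomorphism $\varphi$ of $\Gamma$ by $h\gamma=\varphi(\gamma)h$. Choose a path $c_s$ from the identity to $c$, and put $h_s(y)=h(y)c_s$. Left and right translations commute, so $h_s\lambda=\varphi(\lambda)h_s$ for all $\lambda\in\Lambda$. Thus $h_s$ descends to a homotopy on the closed manifold $M'$. Since $h_1$ has no fixed point, the class defined by $h$ on $M'$ has index $0$.

*Step 3: return to $M$.* Deform $g^n$ to a map with finitely many fixed points, and lift the deformation to one from $h$ to a map $h'$. This changes neither $\varphi$ nor the indices of our classes on $M$ and $M'$.

Let $C=\{\gamma\in\Gamma:\varphi(\gamma)=\gamma\}$. For $y\in\operatorname{Fix}h'$ we have $h'(\gamma y)=\varphi(\gamma)y$. As $\Gamma$ acts freely, $\gamma y$ is fixed exactly when $\gamma\in C$. The classes of $h'$ on $M'$ and $M$ therefore have point sets
$$(C\cap\Lambda)\backslash\operatorname{Fix}h'\qquad\text{and}\qquad C\backslash\operatorname{Fix}h' .$$
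The covering $M'\to M$ maps the first set $r$-to-one onto the second, where $1\le r=[C:C\cap\Lambda]<\infty$, and it preserves local indices. Hence $r\cdot\operatorname{ind}[h]=0$. ∎

**Lemma 3.** *The linear part $L$ of a lift of $g^n$ has a root of unity as an eigenvalue if and only if $D$ does.*

*Proof.* An operator $T$ on $\mathfrak g\otimes\mathbb C$ has such an eigenvalue if and only if some orbit $\{T^mv:m\ge1\}$ is finite and omits $0$. Indeed, an eigenvector for a root of unity has such an orbit. Conversely, if $T^iv=T^jv\neq0$ with $i<j$, then $1$ is an eigenvalue of $T^{j-i}$.

The $m$-th power of a lift of $g^n$ is a lift of $g^{nm}$. So $L^m=A_mD^{nm}$, with $A_m$ in the finite group $F$. Hence the $L$-orbit of a vector is finite and omits $0$ exactly when its $D^n$-orbit does. Finally, $D^n$ has a root of unity as an eigenvalue exactly when $D$ does. ∎

## 4. Proof of Theorem 1

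An essential class is nonempty. So by Lemma 2, the essential classes at level $n$ are exactly the classes $[x]_n$ with $x\in E_n$, and $x$ is the only point of such a class. In particular $N(f^n)=|E_n|$, and $g$ permutes $E_n$.

**Claim.** *Let $x\in E_n$ and $k\mid n$. Then $[x]_n$ reduces to level $k$ if and only if $g^k(x)=x$. In that case $[x]_k$ is its only reduction at that level, and $x\in E_k$.*

If $g^k(x)=x$, then $[x]_k$ boosts to $[x]_n$. Conversely, let $[u]$ be any class at level $k$ that boosts to $[x]_n$, and put $m=n/k$. By Lemma 2(i), $u^m$ has exactly one fixed point $y$, which lies above $x$. Since $u^m$ also fixes $u(y)$, we get $u(y)=y$. Thus $g^k(x)=x$ and $[u]=[x]_k$. Finally, $(d_xg^k)^m=d_xg^n$ does not have the eigenvalue $1$, so neither does $d_xg^k$. This proves the Claim.

**(a)** The Claim gives essential reducibility and uniqueness of reductions. Let $x\in E_n$ have least period $e$. By the Claim, $[x]_n$ reduces to a level $k\mid n$ exactly when $e\mid k$. This gives the GCD property and shows that the depth is $e$. The classes $[g^i(x)]_n$ are single points, so the length is also $e$, as in [D, Theorem 4.3].

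**(b)** The finite set $U_n$ is a disjoint union of cycles $O$ of $g$. To each cycle associate the orbit of classes
$$\widehat O=\{[x]_{|O|}:x\in O\}.$$
By the Claim, $\widehat O$ is essential and its depth equals its level $|O|$. It is therefore a boost only of itself, and belongs to every preceding system. Distinct cycles give distinct orbits. Conversely, every essential orbit at a level dividing $n$ is a boost of some $\widehat O$. Hence
$$NF_n(f)=\sum_O|O|=|U_n| .$$

**(c) and (d)** We have
$$E_n\subseteq U_n\subseteq\operatorname{Fix}(g^n).$$
There are three cases.

- *$f$ is semi-hyperbolic.* By Lemmas 2 and 3, $d_xg^n$ does not have the eigenvalue $1$ at any $x\in\operatorname{Fix}(g^n)$. The three sets coincide, so $N(f^n)=NF_n(f)=|\operatorname{Fix}(g^n)|$ for all $n$.

- *All $N(f^n)$ vanish.* Then all $E_n$ and $U_n$ are empty, so all $NF_n(f)$ vanish.

- *Neither holds.* Choose $k$ with $E_k\neq\emptyset$, and let $x\in E_k$. By Lemmas 2 and 3, $d_xg^k$ has an eigenvalue $\zeta$ with $\zeta^m=1$ for some $m\geq1$. For $n=km$ we get $x\in U_n\setminus E_n$. So $N(f^n)<NF_n(f)\le|\operatorname{Fix}(g^n)|$.

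This proves (c) and (d), and completes the proof of Theorem 1. ∎

**Remark.** Nilpotency was used only to know that $\exp$ is a diffeomorphism and that affine representatives exist. Both facts hold for infra-solvmanifolds of type (R); see [LL2] for the second. The same proof therefore gives Theorem 1 for those manifolds, with semi-hyperbolicity referring to the chosen $D$.

## 5. A closed formula

We return to nilpotent $G$. Let $\mu$ be the Möbius function.

**Theorem 4.** *For every self-map $f$ of an infra-nilmanifold and every $n\ge1$,*
$$NF_n(f)=\frac1{|F|}\sum_{\substack{j,m\ge1\\ jm\mid n}}\mu(m)\sum_{\substack{A\in F\\ \det(I-(AD^j)^m)\ne0}}\bigl|\det(I-AD^j)\bigr| .$$

We use two further classical results. The Lefschetz–Hopf theorem says that the Lefschetz number is the sum of the fixed point indices. Nomizu's theorem [N] says that left-invariant forms compute the real cohomology of the nilmanifold $M'=\Lambda\backslash G$ from Lemma 2. Consequently, a self-map of $M'$ induced by an affine map with linear part $L$ has Lefschetz number
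$$\sum_i(-1)^i\operatorname{tr}\textstyle\bigwedge^iL=\det(I-L).$$

*Proof.* Fix $j$, and write $A_\gamma\in F$ for the linear part of $\gamma\in\Gamma$. Let $S\subseteq F$ be such that the condition $A_\gamma\in S$ depends only on the class $[\gamma\tilde g^j]$. Let $N_S$ be the number of essential classes satisfying this condition. We first show that
$$N_S=\frac1{|F|}\sum_{A\in S}|\det(I-AD^j)|.\tag{2}$$

For $\gamma\in\Gamma/\Lambda$, let $q_\gamma$ be the self-map of $M'$ induced by $\gamma\tilde g^j$. Its fixed points lie above $\operatorname{Fix}(g^j)$. The group $\Gamma/\Lambda$ acts simply transitively on the fibres of $M'\to M$. So each of the $[\Gamma:\Lambda]$ points above a given $x\in\operatorname{Fix}(g^j)$ is fixed by exactly one $q_\gamma$. For that $\gamma$ we have $[x]_j=[\lambda\gamma\tilde g^j]$ for some $\lambda\in\Lambda$, and this lift has linear part $A_\gamma D^j$. Lemma 2 now gives
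$$[\Gamma:\Lambda]\,N_S=\sum_{\substack{\gamma\in\Gamma/\Lambda,\ A_\gamma\in S\\ \det(I-A_\gamma D^j)\neq0}}|\operatorname{Fix}q_\gamma| .$$
For each $\gamma$ in this sum, all fixed points of $q_\gamma$ have the same index, namely the sign of $\det(I-A_\gamma D^j)$. Hence $|\operatorname{Fix}q_\gamma|=|\det(I-A_\gamma D^j)|$. Each $A\in F$ comes from $[\Gamma:\Lambda]/|F|$ cosets, which proves (2).

Now take
$$S=\{A\in F:\det(I-(AD^j)^m)\ne0\}.$$
This choice is allowed because conjugate lifts have conjugate linear parts. By Lemma 2 and the chain rule, $N_S=|E_{jm}\cap\operatorname{Fix}(g^j)|$.

By Möbius inversion, the number of points of $E_k$ with least period $k$ is
$$\sum_{jm=k}\mu(m)\,|E_k\cap\operatorname{Fix}(g^j)| .$$
By the Claim, the sum of these numbers over $k\mid n$ is $|U_n|=NF_n(f)$. Substituting (2) finishes the proof. ∎

Formula (2) itself is known. For $S=F$ it is the averaging formula of [KLL, LL1]. For a minimal nonempty $S$ it is [D, Theorem 5.10], the basis of Dugardein's computational method, which is thus reproved as well. Similar restricted sums over the holonomy group occur for relative Nielsen numbers in [R].

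**Example.** In [D, Example 4], $F$ is generated by $A=R\oplus1$, where $R$ is a plane rotation of order $6$, and $D=R^{-1}\oplus7$. As $i-j$ runs through $0,\dots,5$ modulo $6$, the number $|\det(I-A^iD^j)|$ equals $7^j-1$ times $0,1,3,4,3,1$. For $n=2$, the pairs $(j,m)=(1,1),(2,1),(1,2)$ contribute $12$, $96$ and $-8$. So $NF_2(f)=100$ while $N(f^2)=96$, in agreement with the expression found there.
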